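# Kesten's theorem without irreducibility

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the stationary solution $X$ of $X_n=A_nX_{n-1}+B_n$ in $\mathbb R^d$ under Kesten's moment conditions. The coefficients are i.i.d. or modulated by a finite Markov chain. We assume no invertibility, positivity, density, proximality or irreducibility. We give a necessary and sufficient algebraic condition for the tail to be $O(t^{-\kappa})$. Under non-arithmeticity and a non-resonance condition we prove $\mathbb P(|X|>t)\sim Ct^{-\kappa}(\log t)^{m-1}$ with $C>0$ and an explicit integer $m$. In particular, Kesten's theorem holds for all irreducible non-arithmetic matrix laws. For nonnegative i.i.d. coefficients we prove regular variation without the non-resonance condition, as conjectured for triangular matrices by Matsui and Świątkowski. For signed resonant coefficients we show that regular variation can fail.

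## 1. Introduction

### 1.1 Previous results

Kesten [12] discovered that a linear recursion with light-tailed random coefficients typically has a stationary law with a power tail. See [3] for the theory and its applications. The best known results are as follows.

* **Dimension one.** The i.i.d. case is due to Kesten and Goldie [9]. Markov-dependent coefficients were treated by de Saporta [8], Roitershtein [16] and Collamore [4].
* **Higher dimension, i.i.d. coefficients.** The law $Ct^{-\kappa}$ is known for nonnegative matrices having a positive product [12], under density assumptions [1, 12], and for similarities [2]. Guivarc'h and Le Page [11] proved it for invertible, strongly irreducible, proximal matrices.
* **Reducible matrices.** Diagonal matrices are treated in [5]. Matsui and Świątkowski [13] handled nonnegative triangular matrices whose diagonal entries have distinct tail indices, and conjectured regular variation when indices coincide. For $2\times2$ triangular matrices with equal indices, Damek–Zienkiewicz [7] and Damek–Matsui [6] found corrections $(\log t)^\beta$ with $\beta\in\{\kappa/2,\kappa,1\}$. For larger triangular matrices with equal indices, only rough bounds were known; see [6].

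Here we treat arbitrary matrices, in the Markov-modulated model of [16] with a finite state space.

### 1.2 Setting

Let $S$ be finite, and let $(z_n,A_n,B_n)_{n\in\mathbb Z}$ be a stationary sequence in $S\times M_d(\mathbb R)\times\mathbb R^d$. We assume that the conditional law of $(z_n,A_n,B_n)$ given the past depends only on $z_{n-1}$, and that every state has positive probability. The i.i.d. case is $|S|=1$. Put
$$\mathbb P_z=\mathbb P(\,\cdot\mid z_0=z),\qquad \Pi_n=A_n\cdots A_1,\qquad k(s)=\lim_n(\mathbb E\|\Pi_n\|^s)^{1/n}.$$
Throughout we assume that, for some $\kappa>0$,
$$k(s)<1\ \ (0<s<\kappa),\qquad k(\kappa)=1,\qquad \mathbb E\|A_1\|^\kappa\log^+\|A_1\|<\infty,\qquad \mathbb E|B_1|^\kappa<\infty. \tag{H}$$
The stationary solution of $X_n=A_nX_{n-1}+B_n$ is then
$$X=X_0=\sum_{n\ge0}M_nB_{-n},\qquad M_n=A_0A_{-1}\cdots A_{-n+1},$$
and $\mathbb E|X|^s<\infty$ for $0<s<\kappa$.

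**Bundles.** A *subbundle* of $\mathbb R^d$ is a family $U=(U_z)_{z\in S}$ of linear subspaces with $A_1U_{z_0}\subset U_{z_1}$ a.s. A *bundle* $V$ is a quotient of two nested subbundles, with the quotient Euclidean norms. We write $g^V$ for the map induced on $V$ by a matrix $g$. When $|S|=1$, subbundles are just invariant subspaces.

A nonzero bundle is *irreducible* if it has no nonzero proper subbundle. The *factors* of $V$ are its irreducible subquotients. They are the diagonal blocks of a finest block triangular form.

The sequence
$$Z_n(V)=\max_z\mathbb E_z\|\Pi_n^V\|^\kappa$$
is submultiplicative and grows at most subexponentially. We call $V$ *subcritical* if $Z_n(V)$ decays exponentially. Otherwise $Z_n(V)\ge1$ for all $n$, and we call $V$ *critical*. We call $V$ *bounded* if $\sup_nZ_n(V)<\infty$.

Let $V^b$ be the largest bounded subbundle of $V$. Define $W_0=0$ and $W_{j+1}/W_j=(V/W_j)^b$. By Lemma 2 below, this flag reaches $V$. Its length $m$ is the *height* of $V$, and the quotients $W_j/W_{j-1}$ are the *layers*.

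**The bundle of the recursion.** Let $L_z$ be the affine hull of the support of the law of $X$ under $\mathbb P_z$. Given $z_0$, the vector $X_0$ is independent of $(z_1,A_1,B_1)$. Hence $A_1L_{z_0}+B_1\subset L_{z_1}$ a.s., and the direction spaces of the $L_z$ form a subbundle $V_X$. In the i.i.d. case, $V_X=\mathbb R^d$ unless the recursion preserves a proper affine subspace. If $V_X$ is subcritical, then $\mathbb E|X|^\kappa<\infty$.

**Loops.** Let $\Gamma_{z,z'}$ be the closure of the set of products $g_n\cdots g_1$, $n\ge0$, along paths $z=y_0,\dots,y_n=z'$. Here $(y_i,g_i)$ must lie in the support of the law of $(z_1,A_1)$ under $\mathbb P_{y_{i-1}}$. Let $\Gamma$ be the disjoint union of these sets. Elements of $\Gamma_{z,z}$ are called *loops*. We write $\rho(\cdot)$ for the spectral radius.

* Two critical factors $T,T'$ *resonate* if $\rho(g^T)=\rho(g^{T'})$ for every loop $g$.
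* A critical factor $T$ is *non-arithmetic* if, for every real $\theta\ne0$, there is a loop $g$ with $\rho=\rho(g^T)>0$ and the following property: $\rho^{i\theta}$ is not in the multiplicative group generated by the numbers $\lambda/\rho$, where $\lambda$ runs over the eigenvalues of $g$ of modulus $\rho$.

When these eigenvalues are real, non-arithmeticity is Kesten's condition that the numbers $\log\rho$ generate a dense subgroup of $\mathbb R$. The phases are needed to exclude spiral laws such as $A=a^{1+i}$ on $\mathbb C$.

### 1.3 Results

**Theorem A.** *Let $V=V_X$. The following are equivalent.*

1. $\mathbb P(|X|>t)=O(t^{-\kappa})$.
2. *$V$ is bounded.*
3. *There are subbundles $V_0\subset V_1\subset V$ such that $V_0$ and $V/V_1$ are subcritical and $V_1/V_0$ is a direct sum of irreducible bundles.*

The equivalence of 2 and 3 holds for every bundle, and it gives an algebraic description of the height. Consider block triangular forms in which each diagonal block is subcritical or completely reducible. Then $m$ is the least possible number of critical diagonal blocks.

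**Theorem B.** *Let $V=V_X$ be critical, of height $m$. Assume that its critical factors are non-arithmetic and that critical factors from different layers do not resonate. Then there is a nonzero measure $\nu$ on $S\times(\mathbb R^d\setminus\{0\})$, homogeneous of degree $-\kappa$, such that*
$$\lim_{t\to\infty}\frac{t^\kappa}{(\log t)^{m-1}}\,\mathbb E f(z_0,X/t)=\nu(f)$$
*for every bounded continuous $f$ vanishing near $S\times\{0\}$. In particular,*
$$\mathbb P(|X|>t)\sim C\,t^{-\kappa}(\log t)^{m-1},\qquad 0<C<\infty .$$
*The same holds for $|u(X)|$, with a positive constant, if the linear form $u$ vanishes identically on no nonzero subbundle of $V$.*

A general linear form is handled by passing to the quotient by the largest subbundle in its kernel. Two special cases are worth stating.

* If $V$ is irreducible or completely reducible, then $m=1$ and the resonance condition is empty. So the pure power law holds for singular signed matrices, non-proximal matrices, and matrices that are irreducible but not strongly irreducible, with or without Markov modulation.
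* For i.i.d. triangular matrices with $V_X=\mathbb R^d$, the critical factors are the diagonal entries with $\mathbb E|a_{ii}|^\kappa=1$. Resonance means $|a_{ii}|=|a_{jj}|$ a.s. Outside that case, Theorem B gives exact asymptotics in every dimension.

With resonance the exponent $m-1$ can be wrong [7]. The next two theorems address whether the tail is still regularly varying.

**Theorem C.** *Let $|S|=1$, and let the entries of $A_1$ and $B_1$ be nonnegative. Assume that no coordinate $X^{(i)}$ vanishes a.s., and that the critical factors of $\mathbb R^d$ are non-arithmetic. Then $t^\kappa\mathbb P(|X|>t)$ is slowly varying. So is $t^\kappa\mathbb P(X^{(i)}>t)$ if coordinate $i$ depends, directly or indirectly, on all the others.*

One can always discard the coordinates on which $i$ does not depend. Thus Theorem C proves the regular variation conjectured in [13, §1.2], in their nonnegative setting and under (H).

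**Theorem D.** *There are bounded i.i.d. coefficients in dimension $4$ that satisfy (H) and have the following properties. The matrices are triangular and commute, and their critical factors are non-arithmetic. Neither $\mathbb P(|X|>t)$ nor $\mathbb P(X^{(1)}>t)$ is regularly varying.*

We do not identify the slowly varying function in Theorem C. We also do not treat general modulating state spaces, as [4, 16] do for $d=1$.

**Method.** No spectral gap or Markov renewal theorem is used. A Liouville theorem (§3), proved by a maximum principle in the style of Choquet and Deny, gives the renewal theorem for one layer. A corrector (§4) passes from one layer to the next. We use Goldie's implicit renewal idea [9] and Grincevičius's symmetrization [10]. Lemma 2 is a version of the eigenfunction construction in [11], and Lemma 3 is related to rigidity results for matrix equilibrium states [14]. The minimal rank argument in Proposition 4 is standard in matrix semigroup theory [15].

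## 2. Bounded bundles

We regard a bundle as the disjoint union of its fibres. Expressions such as $x-y$ refer to vectors in one fibre. For $x\in V_z$, the vector $\Pi_nx$ is taken under $\mathbb P_z$. Put
$$p=\kappa/2,\qquad \alpha=\min(\kappa,1)/2,\qquad \ell(t)=1+\log^+t,$$
$$Pf(x)=\mathbb Ef(A_1x),\qquad f_t(x)=t^{-\kappa}f(tx).$$
A function $f$ is *harmonic* if $Pf=f$, and *homogeneous* if $f_t=f$ for all $t>0$. It is *regular* if it vanishes at the zero vectors and
$$|f(x)-f(y)|\le C|x-y|^\alpha(|x|+|y|)^{\kappa-\alpha}. \tag{1}$$

Let $\eta$ be a finite measure with finite $\kappa$-th moment on a Euclidean space. By compactness, all linear maps $\Lambda$ into a fixed finite-dimensional normed space satisfy
$$\big\|\Lambda|_{\operatorname{span}\operatorname{supp}\eta}\big\|^\kappa\le C_\eta\int|\Lambda y|^\kappa\,\eta(dy). \tag{2}$$
By (H),
$$\sum_n\mathbb E_z\|\Pi_n\|^s<\infty\qquad(0<s<\kappa). \tag{3}$$

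Define the Green function $G_V(t)=\sum_z\sum_{n\ge0}\mathbb P_z(\|\Pi_n^V\|>t)$. We say that $V$ satisfies $(G_j)$ if
$$G_V(t)\le Ct^{-\kappa}\ell(t)^j\qquad(t>0).$$
By (3), only large $t$ matter. Let $V^0$ be the largest subcritical subbundle of $V$.

**Lemma 1.** *Let $U$ be a subbundle of $V$.*

*(a) If one of $U$, $V/U$ is subcritical and the other is bounded (respectively subcritical), then $V$ is bounded (respectively subcritical).*

*(b) If $U$ is subcritical and $V/U$ satisfies $(G_j)$, then so does $V$.*

*(c) A finite measure $\sigma$ on $V$ with $\sup_{n\ge0}\int\mathbb E|\Pi_ny|^\kappa\sigma(dy)<\infty$ is carried by $V^b$.*

*Proof.* Block multiplication gives
$$\|\Pi_n^V\|\le\|\Pi_n^U\|+\|\Pi_n^{V/U}\|+\sum_{i=1}^nY_{n,i}\|\Pi_{i-1}^{V/U}\|,\qquad Y_{n,i}=\|(A_n\cdots A_{i+1})^U\|\,\|A_i\|. \tag{4}$$
By the Markov property, the $i$-th term has $\kappa$-th moment at most $CZ_{n-i}(U)Z_{i-1}(V/U)$. Part (a) follows from Minkowski's inequality, or from subadditivity if $\kappa<1$.

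For (b), note that if the sum in (4) exceeds $t$, then for some $k\ge0$ the term with $n-i=k$ exceeds $t/(2(k+1)^2)$. Sum over $i$ with $k$ fixed, using the Markov property and $(G_j)$ for $V/U$. This bounds the contribution of the sum by
$$Ct^{-\kappa}\ell(t)^j\sum_{k\ge0}(k+1)^{2\kappa}\max_z\mathbb E_z\big[Y_{k+1,1}^\kappa\,\ell(1/Y_{k+1,1})^j\big].$$
The series converges because $y^\kappa\ell(1/y)^j\le C(y^\kappa+y^p)$. The first two terms of (4) are immediate.

For (c), let $N=\{x:\sup_n\mathbb E|\Pi_nx|^\kappa<\infty\}$. Its fibres are linear subspaces. By (2), any $\sigma$ as in (c) is carried by $N$. Applying this to the law of $A_1x$, for $x\in N$, shows that $N$ is a subbundle. Hence $N=V^b$. ∎

By (a), $(V/V^0)^0=0$ and $(V/V^0)^b=V^b/V^0$. Also, every critical bundle has a critical factor, and $V/V^b$ is zero or critical.

A *gauge* is a regular, homogeneous, harmonic function $w$ with $w(x)\asymp|x|^\kappa$.

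**Lemma 2.** *Irreducible bundles are bounded. A bounded bundle with $V^0=0$ has a gauge.*

*Proof.* We may assume that $V$ is critical. For $r<1$ put
$$c_r=\sum_nr^nZ_n(V),\qquad w^r(x)=c_r^{-1}\sum_nr^n\,\mathbb E|\Pi_nx|^\kappa .$$
These functions satisfy (1) uniformly. Also $w^r-rPw^r=|\cdot|^\kappa/c_r\to0$ as $r\uparrow1$. So a subsequential limit $w\ge0$ is regular, homogeneous and harmonic.

The function $w$ is even and satisfies $w(x+y)\le2^\kappa(w(x)+w(y))$. Together with harmonicity, this shows that its zero set is a subbundle. Summing over orthonormal bases shows that $w$ cannot vanish on a subbundle $N$ with $\inf_nZ_n(N)/Z_n(V)>0$.

If $V$ is irreducible, take $N=V$. The zero set is then trivial, so $w$ is a gauge and $\mathbb E|\Pi_nx|^\kappa\le Cw(x)$. If $V$ is bounded and $V^0=0$, every nonzero $N$ has $Z_n(N)\ge1$. So $w$ is again a gauge. ∎

Put $I_n(U,U')=\max_z\mathbb E_z(\|\Pi_n^U\|\,\|\Pi_n^{U'}\|)^{\kappa/2}$.

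**Lemma 3.** *(a) Let $T,T'$ be critical and irreducible. If $I_n(T,T')$ does not decay exponentially, then $\|g^T\|\asymp\|g^{T'}\|$ uniformly in $g\in\Gamma$. In particular, $T$ and $T'$ resonate.*

*(b) If no critical factor of $U$ resonates with a critical factor of $U'$, then $I_n(U,U')$ decays exponentially.*

*Proof.* (a) Let $w,w'$ be gauges. On the compact set of pairs $(x,y)$ over a common state with $w(x)=w'(y)=1$, put
$$u_n(x,y)=\mathbb E\sqrt{w(\Pi_nx)\,w'(\Pi_ny)} .$$
By Cauchy–Schwarz, $1=u_0\ge u_1\ge\cdots$. The sequence $\max u_n$ is submultiplicative and comparable to $I_n(T,T')$. It therefore equals $1$ for all $n$. By compactness, some pair has $u_n(x,y)=1$ for all $n$.

For this pair, $w(\Pi_nx)=w'(\Pi_ny)$ a.s. By continuity, $w(gx)=w'(gy)$ for all $g\in\Gamma$ that start at their state. By irreducibility, each fibre of $T$ has a basis of vectors $h_ix$ with $h_i\in\Gamma$. Hence
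$$\|g^T\|\le C\max_i|gh_ix|\le C\max_i|gh_iy|\le C\|g^{T'}\|.$$
The reverse bound is symmetric. Applying both to the powers of a loop gives resonance.

(b) The tensor product $U\otimes U'$ has a flag with quotients $T\otimes T'$, where $T$ and $T'$ are factors of $U$ and $U'$. Each $I_n(T,T')$ decays exponentially: by (a) if both are critical, and by Cauchy–Schwarz otherwise. Now apply the proof of Lemma 1(a) to $A_n\otimes A_n$, with exponent $\kappa/2$. ∎

**Proposition 4.** *Conditions 2 and 3 of Theorem A are equivalent for every bundle $V$.*

*Proof.* Lemmas 1 and 2 give $3\Rightarrow2$.

Let $V$ be bounded. Divide by $V^0$, and then pass to a minimal subbundle with subcritical quotient. We may thus assume that no nonzero subbundle or quotient of $V$ is subcritical. It suffices to show that every maximal proper subbundle $U$ has a complementary subbundle. Indeed, such a complement is irreducible. So the sum of all irreducible subbundles lies in no such $U$, and it equals $V$.

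Put $T=V/U$, and write $\bar x$ for the image of $x$ in $T$. Let $w,\bar w$ be gauges on $V,T$. Choose $x$ maximizing $\bar w(\bar x)/w(x)$, with maximum $c>0$. The harmonic function $cw-\bar w\ge0$ vanishes at $x$, hence on $\Gamma x$. Therefore the subbundle $V'$ spanned by $\Gamma x$ maps onto $T$ and satisfies
$$\|g^{V'}\|\le C\|g^T\|\qquad(g\in\Gamma). \tag{5}$$

Let $z$ be the state of $x$, and let $\Sigma$ be the closure of $\{tg^{V'}:t\ge0,\ g\in\Gamma_{z,z}\}$. Choose a nonzero $u\in\Sigma$ of minimal rank, with range $R$. By (5), $R\not\subset U_z$.

Let $\Sigma_R$ be the closure of the semigroup $\{(us)|_R:s\in\Sigma\}$. If $v\in\Sigma_R$, then $vu\in\Sigma$, so $v$ is zero or invertible. By compactness, $|\det v|\ge c'\|v\|^{\dim R}$ on $\Sigma_R$. The elements with $|\det v|=1$, if there are any, thus form a compact semigroup of invertible maps, hence a compact group. Consequently $R\cap U_z$ has a $\Sigma_R$-invariant complement $L\ne0$ in $R$.

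Let $V''$ be the subbundle generated by $L$. Then $uV''_z\subset L$, so $u$ annihilates $(V''\cap U)_z$.

Suppose that $V''\cap U$ contains an irreducible subbundle $T'$. It is critical, and (5) gives $\|g^{T'}\|\le C\|g^T\|$. So $I_n(T,T')$ is bounded below. Lemma 3(a) and (5) then give $\|g^{V'}\|\le C\|g^{T'}\|$. Passing to the limit, $\|u\|\le C\|u|_{T'_z}\|=0$, a contradiction. Hence $V''\cap U=0$ and $V=U\oplus V''$. ∎

Any flag with bounded quotients lies termwise inside $(W_j)$, by induction on $j$. With Lemma 1(a) and Proposition 4, this gives the description of $m$ stated after Theorem A.

## 3. A Liouville theorem

**Proposition 5.** *Let $W$ be a bounded bundle whose critical factors are non-arithmetic. Then every regular harmonic function $H$ on $W$ is homogeneous.*

*Proof.* For $y\in W^0$, harmonicity, (1) and Hölder's inequality give
$$|H(x+y)-H(x)|\le C_{x,y}\,Z_n(W^0)^{\alpha/\kappa}Z_n(W)^{1-\alpha/\kappa}\longrightarrow0 .$$
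So $H$ descends to $W/W^0$. We may therefore assume that $W^0=0$ and $W\neq0$. Let $w$ be a gauge.

*A compact space.* Let $\mathcal H$ be the closure of $\{H_t:t>0\}$ under locally uniform convergence. It is a compact, equicontinuous family of harmonic functions. On $\Omega=\mathcal H\times\{w=1\}$ define
$$g\cdot(F,x)=(F_t,\;gx/t),\qquad t=w(gx)^{1/\kappa},$$
whenever $g\in\Gamma$ starts at the state of $x$ and $gx\ne0$. Call a set *invariant* if it is stable under all these operations.

The continuous functions $J_s(F,x)=F_s(x)$ satisfy
$$J_s(F,x)=\mathbb E\big[w(A_1x)\,J_s(A_1\cdot(F,x))\big],\qquad \mathbb Ew(A_1x)=1 .$$
Hence, on any closed invariant set, the points where a linear combination of the $J_s$ is maximal form a closed invariant set. In particular, each $J_s$ is constant on every minimal nonempty closed invariant set $\mathcal M$. Write $J_s=\varphi(\log s)$ on $\mathcal M$. The function $\varphi$ is bounded and continuous.

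It suffices to show that $\varphi$ is constant for every $\mathcal M$. Indeed, by Zorn's lemma, the maximum and the minimum of $J_s-J_1$ on $\Omega$ are attained on minimal sets. Both are then zero, so $H_s=H$.

*A factor that controls $\mathcal M$.* The vectors occurring in $\mathcal M$ span a subbundle $W'\ne0$. Let $U$ be a maximal proper subbundle of $W'$, and put $T=W'/U$. The set $\{(F,x)\in\mathcal M:x\in U\}$ is closed, invariant and different from $\mathcal M$. So it is empty. By compactness, $|\bar x|\asymp|x|$ on $\mathcal M$, and hence
$$|gx|\asymp|g^T\bar x|\qquad\big((F,x)\in\mathcal M,\ g\in\Gamma\big).$$
Since $W'$ is critical, so is $T$.

*Almost periods.* Let $g$ be a loop with $\rho=\rho(g^T)>0$. The vectors $\bar x$ span $T$, so some $(F,x)\in\mathcal M$ satisfies $|g^nx|^{1/n}\to\rho$. Let $(F',y)\in\mathcal M$ be a limit point of $g^n\cdot(F,x)$.

By the Jordan form, $y=\sum_\omega y_\omega$ in the complexification, where $gy_\omega=\rho\omega y_\omega$ and $|\omega|=1$. Put $y_n=\rho^{-n}g^ny=\sum_\omega\omega^ny_\omega$. Both $(F',y)$ and $g^n\cdot(F',y)$ lie in $\mathcal M$, so
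$$\varphi(\log s)=\frac{F'_{s\rho^n}(y_n)}{w(y_n)},\qquad \varphi(\log s+n\log\rho)=F'_{s\rho^n}(y).$$
By equicontinuity,
$$\sup_{v\in\mathbb R}|\varphi(v+n\log\rho)-\varphi(v)|\to0\quad\text{whenever}\quad\max_\omega|\omega^n-1|\to0. \tag{6}$$

For each $\varepsilon>0$, the integers $n\ge0$ with $\max_\omega|\omega^n-1|<\varepsilon$ have bounded gaps. Non-arithmeticity provides a loop with $\rho\notin\{0,1\}$. Hence $\varphi$ is Bohr almost periodic.

Let $\theta$ be a frequency at which $\varphi$ has a nonzero Fourier coefficient. By (6), for every loop as above, $\rho^{i\theta n}\to1$ whenever all $\omega^n\to1$. So the compact group generated by $((\omega)_\omega,\rho^{i\theta})$ projects injectively onto the $\omega$-coordinates. The last coordinate is therefore a continuous character of a closed subgroup of a torus, and hence a monomial in the others. Thus $\rho^{i\theta}$ lies in the group generated by the $\omega$.

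Since $T$ is non-arithmetic, $\theta=0$. By the uniqueness theorem for almost periodic functions, $\varphi$ is constant. ∎

## 4. The renewal theorem

Let $\mathcal T$ be the class of bounded, fibrewise Lipschitz functions that vanish near the zero vectors. For $f\in\mathcal T$ put $\mathcal Gf=\sum_{n\ge0}P^nf$. By (3), $\mathcal Gf$ is continuous and $|\mathcal Gf(x)|\le C_s|x|^s$ for $0<s<\kappa$.

For $|x|=1$ and $r\ge1$, let $\tau=\inf\{n:|\Pi_nx|>r\}$. Put $Y_r=\Pi_\tau x/r$ if $\tau<\infty$, and $Y_r=0$ otherwise. By (3), $\mathbb E\sum_{n<\tau}|\Pi_nx|^\kappa<\infty$. So for continuous homogeneous $H$ we have Dynkin's formula
$$r^\kappa\,\mathbb EH(Y_r)=H(x)+\mathbb E\sum_{n<\tau}(PH-H)(\Pi_nx). \tag{7}$$

**Lemma 6.** *Suppose that $V$ satisfies $(G_j)$.*

*(a) For $f\in\mathcal T$ and $R=|x|+|y|$,*
$$|\mathcal Gf(x)-\mathcal Gf(y)|\le C_f\,|x-y|^\alpha R^{\kappa-\alpha}\,\ell(1/R)^j .$$

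*(b) For $K,r\ge1$,*
$$r^\kappa\,\mathbb E[|Y_r|^\kappa;|Y_r|>K]\le\delta(K)\,\ell(r)^j,$$
*where $\delta(1)<\infty$ and $\delta(K)\to0$ as $K\to\infty$.*

*Proof.* (a) We have
$$|f(\Pi_nx)-f(\Pi_ny)|\le C|x-y|^\alpha\|\Pi_n^V\|^\alpha\,\mathbf 1\{\|\Pi_n^V\|>c/R\}.$$
Summing over dyadic shells gives $\sum_n\mathbb E_z[\|\Pi^V_n\|^\alpha;\|\Pi^V_n\|>t]\le Ct^{\alpha-\kappa}\ell(t)^j$. Take $t=c/R$.

(b) If $\tau=n+1$ and $|Y_r|>K$, then $\|A_{n+1}\|>K$ and $r/\|A_{n+1}\|<|\Pi_nx|\le r$. For $a>1$, dyadic shells give
$$\sum_n\mathbb E\big[|\Pi_nx|^\kappa;\ r/a<|\Pi_nx|\le r\big]\le C\ell(a)\ell(r)^j .$$
By the Markov property we may take $\delta(K)=C\,\mathbb E[\|A_1\|^\kappa\ell(\|A_1\|);\|A_1\|>K]$. ∎

In the rest of this section, $\bar V=V/W$ and $\bar x$ is the image of $x$ in $\bar V$. We write $\pi$ for the orthogonal projection onto $W$.

**Lemma 7 (corrector).** *Let $W\subset V$, and suppose that $I_n(W,\bar V)$ decays exponentially. Then every regular homogeneous harmonic function $h$ on $W$ has a continuous homogeneous extension $\tilde h$ to $V$ such that $(P\tilde h-\tilde h)(x)$ depends only on $\bar x$.*

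*Proof.* The function $D=P(h\circ\pi)-h\circ\pi$ is regular and homogeneous, and it vanishes on $W$. So $|D(x)|\le C|\bar x|^\alpha|x|^{\kappa-\alpha}$.

Suppose that $\bar x=\bar y$. The geometric mean of this bound and (1) gives
$$|D(x)-D(y)|\le C|x-y|^{\alpha/2}|\bar x|^{\alpha/2}(|x|+|y|)^{\kappa-\alpha}.$$
Since $x-y\in W$, Hölder's inequality yields
$$|P^nD(x)-P^nD(y)|\le C(|x|+|y|)^\kappa\, I_n(W,\bar V)^{\alpha/\kappa}Z_n(V)^{1-\alpha/\kappa}.$$
The right side decays exponentially. Therefore
$$\psi(x)=\sum_{n\ge0}\big[P^nD(x)-P^nD(x-\pi x)\big]$$
is continuous and homogeneous, and it vanishes on $W$.

For $\bar x=\bar y$ we have $\psi(x)-\psi(y)=\sum_{n\ge0}[P^nD(x)-P^nD(y)]$. Apply this to $A_1x$ and $A_1y$ and take expectations. It follows that $D+P\psi-\psi$ takes the same value at $x$ and $y$. Put $\tilde h=h\circ\pi+\psi$. ∎

**Theorem 8.** *Let $V\ne0$ have height $m$. Assume that its critical factors are non-arithmetic and that critical factors from different layers do not resonate. Then:*

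*(i) $V$ satisfies $(G_{m-1})$.*

*(ii) The limit $h_f(x)=\lim_{t\to\infty}t^\kappa\ell(t)^{1-m}\,\mathcal Gf(x/t)$ exists for all $f\in\mathcal T$ and $x\in V$.*

*(iii) If $V$ is critical, then $h_f(x)\ne0$ for some $f$ and $x$.*

*Proof.* We use induction on $m$. Put $W=V^b$. If $m=1$, then $\bar V=0$. If $m\ge2$, then $\bar V$ is critical of height $m-1$, and the theorem holds for it. Denote its limits by $\bar h_f$. By Lemma 3(b), Lemma 7 applies. We may take $|x|=1$.

**Step 1: proof of (i).** For $\bar y\in\bar V$ put
$$\Psi_r(\bar y)=\sum_n\mathbb E\big[|\Pi_n\bar y|^\kappa;\ |\Pi_n\bar y|\le r\big].$$
Use (3) below the level $|\bar y|$, and $(G_{m-2})$ on each dyadic shell above it. This gives
$$\Psi_r(\bar y)\le C|\bar y|^\kappa\,\ell(r/|\bar y|)^{m-1}. \tag{8}$$

To prove (i) we may assume $V^0=0$, by Lemma 1(b). Extend a gauge of $W$ by Lemma 7, and add a large multiple of $|\bar y|^\kappa$. We obtain a continuous homogeneous function $\tilde w$ with
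$$\tilde w(y)\asymp|y|^\kappa,\qquad (P\tilde w-\tilde w)(y)=\gamma_w(\bar y). \tag{9}$$
By (7) and (8), $r^\kappa\mathbb E|Y_r|^\kappa\le C+C\Psi_r(\bar x)\le C\ell(r)^{m-1}$. By (3) and the strong Markov property,
$$\sum_n\mathbb P(|\Pi_nx|>r)\le C\,\mathbb E|Y_r|^p\le C\,\mathbb E|Y_r|^\kappa .$$
Summing over orthonormal bases proves (i). In particular, $W$ satisfies $(G_0)$.

**Step 2: exit measures.** Let $\mu_r$ be the measure $r^\kappa\ell(r)^{1-m}\,\mathbb P(Y_r\in\cdot\,)$ on $\{|y|>1\}$. By Lemma 6(b),
$$\mu_r(|y|^\kappa;\,|y|>K)\le\delta(K)\qquad(K\ge1). \tag{10}$$
For each $\varepsilon>0$,
$$\mu_r(|\bar y|>\varepsilon)\le r^\kappa\ell(r)^{1-m}G_{\bar V}(\varepsilon r)\to0\qquad(r\to\infty).$$
Together with (10), this gives
$$\mu_r(|\Delta|)\to0\quad\text{for continuous }\Delta=O(1+|y|^\kappa)\text{ vanishing on }W. \tag{11}$$

**Step 3: flux.** Let $H$ be continuous and homogeneous, with $(PH-H)(y)=\gamma(\bar y)$. We show that $\mu_r(H)$ converges. If $m=1$, it equals $H(x)$ by (7).

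Let $m\ge2$. For $n<\tau$ we have $|\Pi_n\bar x|\le r$. Also, $\mathbb E\Psi_r(r\bar Y_r)=o(\ell(r)^{m-1})$ by (8) and (11). Hence (7) gives
$$\mu_r(H)=\ell(r)^{1-m}\sum_{n\ge0}\mathbb E\big[\gamma(\Pi_n\bar x);\ |\Pi_n\bar x|\le r\big]+o(1). \tag{12}$$

Fix a Lipschitz function $\phi\ge0$ supported in $[1,2]$, with $\int\phi(s)\,ds/s=1$. Put $f_\gamma(\bar y)=\gamma(\bar y)\phi(|\bar y|)$. By uniform approximation and $(G_{m-2})$, assertion (ii) for $\bar V$ applies to $f_\gamma$.

The function $\int_1^r\phi(|\bar y|/s)\,ds/s$ takes values in $[0,1]$. It agrees with $\mathbf 1\{|\bar y|\le r\}$ outside $\{|\bar y|\le2\}\cup\{r<|\bar y|\le2r\}$. So the sum in (12) equals
$$\int_1^rs^\kappa\,\mathcal Gf_\gamma(\bar x/s)\,\frac{ds}s+O(\ell(r)^{m-2}).$$
By the induction hypothesis,
$$\mu_r(H)\to\sigma(\gamma):=\frac{\bar h_{f_\gamma}(\bar x)}{m-1}. \tag{13}$$
The functional $\sigma$ is positive and linear on continuous homogeneous functions. It is therefore a finite measure on the unit vectors of $\bar V$.

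For any continuous homogeneous $\gamma$ on $\bar V$, apply (13) and (11) to $H(y)=\gamma(\bar y)$. This gives
$$\sigma(P\gamma)=\sigma(\gamma). \tag{14}$$

**Step 4: proof of (ii).** Let $F=\mathcal Gf$. By Lemma 6(a), $F|_W$ is regular. Choose $s_k\to0$ such that $F_{s_k}|_W$ converges locally uniformly to a regular function $h$. Since $F_s-PF_s=f_s\to0$, the function $h$ is harmonic. By Proposition 5 it is homogeneous. Let $\tilde h$ be its extension from Lemma 7. By Step 3, $\mu_r(\tilde h)$ has a limit.

Let $s$ be so small that $f$ vanishes on $\{|y|\le s\}$. For $t\ge1/s$, the strong Markov property gives
$$t^\kappa\ell(st)^{1-m}F(x/t)=\mu_{st}(F_s).$$
Apply (11) to $\Delta=(F_s-\tilde h)-(F_s-h)\circ\pi$, and then use (10). We obtain
$$\limsup_{r\to\infty}|\mu_r(F_s)-\mu_r(\tilde h)|\le\delta(1)\sup_{y\in W,\ |y|\le K}|F_s(y)-h(y)|+C\delta(K),$$
with $C$ independent of $s$. Take $s=s_k$, let $k\to\infty$, and then let $K\to\infty$. Since $\ell(st)/\ell(t)\to1$ for fixed $s$, this proves (ii), with $h_f(x)=\lim_r\mu_r(\tilde h)$.

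**Step 5: proof of (iii).** Test functions pull back from $V/V^0$, so we may assume $V^0=0$ and use (9). We claim that $\lim_r\mu_r(\tilde w)>0$ for some $x$. This is clear for $m=1$.

For $m\ge2$, choose $x$ such that $\bar h_f(\bar x)\ne0$ for some $f$. Then $\sigma\ne0$. Otherwise $\bar h_f(\bar x)$ would vanish for $f=|\cdot|^\kappa\phi(|\cdot|)$ and all its dilates. By domination it would vanish for all compactly supported $f\in\mathcal T$, and by $(G_{m-2})$ for all $f\in\mathcal T$.

Lift $\sigma$ to the unit vectors of $W^\perp$. By (9) and (14),
$$\sigma(P^n\tilde w)=\sigma(\tilde w)+n\,\sigma(\gamma_w).$$
If $\sigma(\gamma_w)\le0$, Lemma 1(c) shows that the lifted measure is carried by $V^b=W$. This is impossible. So $\sigma(\gamma_w)>0$, and (13) proves the claim.

By (10), the total mass of $\mu_r$ is then bounded below for large $r$. That is,
$$\mathbb P(\tau<\infty)\ge c\,r^{-\kappa}\ell(r)^{m-1}.$$
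If $f\ge0$ equals $1$ on $\{|y|\ge1\}$, then $\mathcal Gf(x/r)\ge\mathbb P(\tau<\infty)$. This proves (iii). ∎

For $m=1$, neither Step 1 nor the lower bound in Step 5 uses non-arithmeticity. So every bounded bundle satisfies $(G_0)$. Moreover, by passing to a critical factor, every critical bundle satisfies
$$\max_z\mathbb P_z\big(\sup_n\|\Pi_n^V\|>r\big)\ge c\,r^{-\kappa}\qquad(r\ge1). \tag{15}$$

## 5. Proofs of Theorems A and B

Let $V=V_X$, and choose points $c_z\in L_z$. Replace $X_n$ by $X_n-c_{z_n}$, and $B_n$ by $B_n+A_nc_{z_{n-1}}-c_{z_n}$. This changes neither (H) nor the conclusions. We may thus assume that the recursion takes place in $V$, and we restrict all products to $V$.

For a random variable $Y\ge0$ put
$$\Phi_Y(t)=\mathbb E[(Y/t)^p;\,Y>t]=\mathbb P(Y>t)+\int_1^\infty pr^{p-1}\,\mathbb P(Y>rt)\,dr, \tag{16}$$
and write $\Phi=\Phi_{|X|}$.

**Lemma 9.** *There are $c,C>0$ such that $G_V(t)\le C\,\Phi(ct)$ for all $t>0$.*

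*Proof.* Let $X',X''$ be independent, each with the law of $X$ under $\mathbb P_z$. The function $u\mapsto\mathbb E\min(1,|\langle u,X'-X''\rangle|)$ is continuous and positive on the unit sphere of $V_z$. Take for $u$ a top singular vector of a linear map $M\ne0$ on $V_z$. We obtain $c>0$ such that
$$\mathbb P_z(|y+MX|>c\|M\|)\ge c\qquad\text{for all }z,\ y\text{ and }M\ne0. \tag{17}$$

Let $\mathcal F_n$ be generated by $z_{-n}$ and by $(z_i,A_i,B_i)$, $-n<i\le0$. Given $\mathcal F_n$, the law of the sequence up to time $-n$ depends only on $z_{-n}$. Also, $X-M_nX_{-n}$ is $\mathcal F_n$-measurable.

Let $\tau'$ be the first $n$ with $\|M_n\|>t$. Stationarity, (3) and (17), in that order, give
$$G_V(t)\le C\sum_n\mathbb P(\|M_n\|>t)\le C\,\mathbb E\big[(\|M_{\tau'}\|/t)^p;\ \tau'<\infty\big]\le C\,\Phi(ct).\qquad∎$$

**The renewal identity.** Let $f\in\mathcal T$. We have $f=\mathcal Gf-P\mathcal Gf$ and $|\mathcal Gf|\le C|\cdot|^p$. Stationarity therefore gives
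$$\mathbb Ef(X/t)=\mathbb E\big[\mathcal Gf(X_1/t)-\mathcal Gf(A_1X_0/t)\big]. \tag{18}$$
Suppose that $V$ satisfies $(G_j)$. By Lemma 6(a) and $\ell(t/R)\le\ell(t)\ell(1/R)$, the integrand is bounded in absolute value by
$$C\,t^{-\kappa}\ell(t)^j\,|B_1|^\alpha\big(1+\|A_1\||X_0|+|B_1|\big)^{\kappa-\alpha}. \tag{19}$$
The random factor here is integrable. This follows from conditional independence given $z_0$, Hölder's inequality, and $\mathbb E|X|^{\kappa-\alpha}<\infty$.

**Proof of Theorem A.** Proposition 4 gives $2\Leftrightarrow3$. A bounded bundle satisfies $(G_0)$, so (18) and (19) give $2\Rightarrow1$.

Assume 1. By Lemma 9, $V$ satisfies $(G_0)$. Given the states, the matrices $A_i$ are independent, and $\Pi_n$ is linear in each of them. Apply (2) to the conditional law of $A_i$. With (H), this gives
$$\mathbb E_z\big[\|\Pi_n\|^\kappa\log^+\|A_i\|\big]\le C_1\,\mathbb E_z\|\Pi_n\|^\kappa\qquad(1\le i\le n),$$
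where $C_1$ does not depend on $i$ or $n$. Sum over $i$ and use Markov's inequality:
$$\mathbb E_z\|\Pi_n\|^\kappa\le2\,\mathbb E_z\big[\|\Pi_n\|^\kappa;\ \|\Pi_n\|\le e^{2C_1n}\big].$$
Therefore
$$\sum_{n=0}^NZ_n(V)\le2(N+1)+2\int_1^{e^{2C_1N}}\kappa t^{\kappa-1}G_V(t)\,dt\le C_2(N+1).$$
More than half of the indices $n\le N$ thus satisfy $Z_n\le2C_2$. So some $n$ satisfies both $Z_n\le2C_2$ and $Z_{N-n}\le2C_2$. Submultiplicativity gives $Z_N\le4C_2^2$. ∎

**Proof of Theorem B.** Put $\nu_t=t^\kappa\ell(t)^{1-m}\,\mathbb P(X/t\in\cdot\,)$. Theorem 8, (18), (19) and dominated convergence give
$$\nu_t(f)\to\mathbb E\big[h_f(X_1)-h_f(A_1X_0)\big]\qquad(f\in\mathcal T).$$
They also give $\mathbb P(|X|>t)\le Ct^{-\kappa}\ell(t)^{m-1}$, so no mass escapes to infinity. Hence $\nu_t$ converges in the stated sense to a measure $\nu$. The normalization forces $\nu$ to be homogeneous of degree $-\kappa$.

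If $\nu=0$, then $\mathbb P(|X|>t)=o(t^{-\kappa}\ell(t)^{m-1})$. By (16) and Lemma 9, the same is true of $G_V(t)$. This contradicts Theorem 8(iii).

Finally, apply Fatou's lemma to $X_1=A_1X_0+B_1$. It gives $\nu(Pf)\le\nu(f)$ for $0\le f\in\mathcal T$. So the fibrewise span of $\operatorname{supp}\nu$ is a nonzero subbundle. For $u$ as in the theorem, it follows that $\nu(|u|>1)>0$. By homogeneity, the sets $\{|x|=1\}$ and $\{|u|=1\}$ are $\nu$-null. The stated tail asymptotics follow. ∎

## 6. Proof of Theorem C

Here $|S|=1$, we work in $\mathbb R^d$, and we do not translate $X$.

**Step 1: a comparison bound.** We prove that
$$\Phi(t/a)\le C\max(a^\kappa,a^p)\,\Phi(t)\qquad(a,t>0). \tag{20}$$
For $a\le1$ this holds for every $\Phi_Y$, by definition.

Draw an edge $i\to j$ if $\mathbb P((A_1)_{ij}>0)>0$. The strongly connected classes give a block triangular form. At least one diagonal block is critical.

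Let $i$ belong to a critical class $I$. Apply (15) to the transposed block. It shows that, with probability at least $cr^{-\kappa}$, some entry of some $M_n^I$ exceeds $r/d$. Attach at both ends products of bounded length that connect this entry to $i$. By nonnegativity and independence,
$$\mathbb P\big(\sup_n(M_n)_{ii}>a\big)\ge c\,a^{-\kappa}\qquad(a\ge1).$$
We have $X^{(i)}\ge(M_n)_{ii}X^{(i)}_{-n}$. Stopping at the first $n$ with $(M_n)_{ii}>a$ gives
$$\mathbb P(X^{(i)}>t)\ge c\,a^{-\kappa}\,\mathbb P(X^{(i)}>t/a).$$
Let $\Phi_*$ be the sum of the $\Phi_{X^{(i)}}$ over all $i$ in critical classes. By (16), $\Phi_*$ satisfies (20). Since no coordinate vanishes a.s., it follows that $\Phi_*(t)\ge c\min(t^{-\kappa},t^{-p})$.

Now let $I$ be a subcritical class. Let $X'$ consist of the coordinates outside $I$ on which $I$ depends. By induction along the order of the classes, assume $\Phi_{1+|X'|}\le C\Phi_*$. We have
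$$|X^I|\le\sum_{n\ge0}\xi_n\,(1+|X'_{-n-1}|),\qquad \xi_n=\|M_n^I\|\,(\|A_{-n}\|+|B_{-n}|).$$
Here $\xi_n$ is independent of $X'_{-n-1}$, and $\mathbb E\xi_n^\kappa$ decays exponentially. A union bound and (16) give
$$\Phi_{|X^I|}(t)\le C\sum_n\mathbb E\,\Phi_*\Big(\frac{t}{2(n+1)^2\xi_n}\Big)\le C\,\Phi_*(t).$$
Thus $\Phi\asymp\Phi_*$. This proves (20), and shows that $\Phi(t)\ge ct^{-\kappa}$ for $t\ge1$.

**Step 2: limit measures.** Let $\mathcal K$ be the set of measures $\nu$ on the nonzero vectors that satisfy
$$\nu(|x|>r)\le C\max(r^{-\kappa},r^{-p})\qquad(r>0),$$
with $C$ as in (20). This set is compact for convergence against $\mathcal T$. For $f\in\mathcal T$, the map $\nu\mapsto\nu(Pf)$ is continuous on $\mathcal K$, because $|\nu(f\circ A_1)|\le C_f(1+\|A_1\|^\kappa)$.

By (20), the measures $\nu_t=\mathbb P(X/t\in\cdot\,)/\Phi(t)$ lie in $\mathcal K$. Let $\nu$ be a limit along a sequence $t\to\infty$. For each $\varepsilon>0$ we have $\mathbb P(|B_1|>\varepsilon t)=o(\Phi(t))$. So dominated convergence in the recursion shows that $\nu$ is *stationary*, meaning that $\nu(Pf)=\nu(f)$.

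We claim that $\nu\ne0$. Otherwise $\Phi(t/a)/\Phi(t)\to a^p$ along the sequence, for every $a>0$. Since $X-M_nX_{-n}$ has a finite $\kappa$-th moment,
$$\Phi(t)\le o(t^{-\kappa})+\mathbb E\,\Phi\big(t/(2\|M_n\|)\big).$$
By (20) and dominated convergence, $1\le2^p\,\mathbb E\|M_n\|^p$ for all $n$. This contradicts (3).

**Step 3: stationary measures in $\mathcal K$ are homogeneous.** We prove this on every bundle $V$ whose critical factors are non-arithmetic, by induction on the height.

First let $V$ be bounded. Let $f\in\mathcal T$ have $h_f=0$, and put $F=\mathcal Gf$. By Theorem 8 and equicontinuity, $|F(x)|\le\varepsilon(|x|)|x|^\kappa$. Here $\varepsilon$ is bounded and nondecreasing, with $\varepsilon(0+)=0$. Also $|F(x)|\le C|x|^{p/2}$, so $F\mathbf 1_{\{|x|>r\}}$ is $\nu$-integrable. For small $r$, stationarity and $F=f+PF$ give
$$\nu(f)=\int\mathbb E\Big[F(A_1x)\big(\mathbf 1_{\{|A_1x|>r\}}-\mathbf 1_{\{|x|>r\}}\big)\Big]\,\nu(dx).$$
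The region $|A_1x|\le r<|x|$ contributes at most $C\varepsilon(r)$. By dyadic shells, the region $|x|\le r<|A_1x|$ contributes at most
$$C\,\mathbb E\big[\varepsilon(r\|A_1\|)\,\|A_1\|^\kappa\,\ell(\|A_1\|)\big].$$
Both bounds tend to $0$ as $r\to0$, so $\nu(f)=0$. Applying this to $f-f_a$, for arbitrary $f\in\mathcal T$ and $a>0$, shows that $\nu$ is homogeneous.

In general, the image $\bar\nu$ of $\nu$ on $(V/V^b)\setminus\{0\}$ is homogeneous by induction. For $a\ge1$, the measures $\nu^a(f)=\nu(f_a)$ lie in $\mathcal K$, are stationary, and have image $\bar\nu$. Let $\nu'$ be a limit point of
$$\frac1{\log N}\int_1^N\nu^a\,\frac{da}a\qquad(N\to\infty).$$
Then $\nu'$ is stationary and homogeneous, and its image is $\bar\nu$.

Write $\nu'=\kappa r^{-\kappa-1}dr\,\sigma(dy)$ in polar coordinates. Stationarity, applied to the set $\{|x|>1\}$, shows that $\int\mathbb E|\Pi_ny|^\kappa\sigma(dy)$ does not depend on $n$. By Lemma 1(c), $\nu'$ is carried by $V^b$. So $\bar\nu=0$, and $\nu$ is carried by $V^b$. The bounded case now applies.

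**Conclusion.** Every limit measure $\nu$ is nonzero and homogeneous of degree $-\kappa$. Therefore
$$\frac{\mathbb P(|X|>at)}{\mathbb P(|X|>t)}\to a^{-\kappa}\qquad(a>0).$$
Each such $\nu$ lives on the nonnegative orthant, so $\nu(x_j>0)>0$ for some $j$. If there is a path from $i$ to $j$, stationarity gives $\nu(x_i>0)>0$. By homogeneity, $\nu(x_i>1)>0$. So the same ratio limit holds for $X^{(i)}$. ∎

## 7. Proof of Theorem D

Let $\mathcal R=\mathbb R[\epsilon,\delta]/(\epsilon^2,\delta^2)$, with orthonormal basis $\epsilon\delta,\delta,\epsilon,1$. It acts on itself by commuting upper triangular matrices with constant diagonal. Put $E(v)=e^v(1+v\epsilon)$, so that $E(v)E(v')=E(v+v')$.

Let $\eta$ be a measure on $\mathcal R$ of mass $|\eta|\le0.95$. With probability $1-|\eta|$ take $(A,B)=(0,1)$. Otherwise take $B=0$ and draw $A$ from $\eta/|\eta|$. The law of $X$ is then $(1-|\eta|)\sum_n\eta^{*n}$, where $*$ denotes multiplicative convolution.

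Let $\chi$ be either the norm or the $\epsilon\delta$-coordinate. We treat the two cases simultaneously. Put $N(v)=\chi(E(v)\delta)$, which equals $e^v\sqrt{1+v^2}$ or $ve^v$. For $v\ge1$, we have $N(v')>N(v)$ exactly when $v'>v$. Define
$$T_\eta(t)=\sum_n\eta^{*n}(\chi>t),\qquad Q_\eta(t)=\frac{T_\eta(N(1)t)\,T_\eta(N(3)t)}{T_\eta(N(2)t)^2}.$$
If $T_\eta$ is regularly varying with index $-\beta$, then
$$Q_\eta(t)\to\big(N(1)N(3)/N(2)^2\big)^{-\beta}.$$
The base is $\sqrt{20}/5$ or $3/4$. Under (H), $X$ has a finite positive moment, so $\beta>0$. It therefore suffices to construct $\eta$ satisfying (H) with $Q_\eta(t_k)\to1$ along some sequence $t_k\to\infty$.

Start with $0.9$ times the law of $E(\xi)$, where $\xi$ is uniform on $[0,1]$. We add invertible atoms one at a time, of total mass at most $0.05$.

**Estimates before stage $k$.** Let $\eta'$ be the current measure. Its support consists of elements $E(v)(1+c\delta)$, with $v\in\mathbb R$ and $c\in\mathbb R[\epsilon]$ bounded. Let $\lambda$ be the image of $\eta'$ under $v$. Let $\kappa'>0$ solve $\int e^{\kappa'v}\lambda(dv)=1$. By Jensen's inequality, $0.9\,e^{\kappa'/2}\le1$, so $\kappa'<1/3$.

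Put $\Lambda=\sum_n\lambda^{*n}$, with additive convolution. The classical renewal theorem gives $\Lambda(v,\infty)\sim c\,e^{-\kappa'v}$ with $c>0$. Integrating this against $\Lambda$ gives
$$\sum_n(n+1)\lambda^{*n}(v,\infty)=(\Lambda*\Lambda)(v,\infty)\sim c^2\kappa'\,v\,e^{-\kappa'v}. \tag{21}$$
A product of $n$ elements of $\operatorname{supp}\eta'$ whose $v$-values sum to $v$ has norm at most $Ce^v(1+n)^2$. The products with $n>K\log t$ have total mass $O(t^{-\kappa'})$ if $K$ is large. Hence
$$T_{\eta'}(t)=O\big(t^{-\kappa'}(\log t)^{2\kappa'}\big). \tag{22}$$

**Stage $k$.** Fix any small mass $q_k>0$. For $s>1$ put
$$t(s)=e^s/s,\qquad a(s)=(1/s-\epsilon)\delta=t(s)E(-s)\delta .$$
Let $\eta_s$ be $\eta'$ plus an atom of mass $q_k$ at $a(s)$.

A product containing two factors $a(s)$ vanishes. A product containing exactly one equals $t(s)E(v'-s)\delta$, where $v'$ is the sum of the $v$-values of the other factors. So for $v=1,2,3$,
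$$T_{\eta_s}\big(N(v)t(s)\big)=q_k\,(\Lambda*\Lambda)(s+v,\infty)+T_{\eta'}\big(N(v)t(s)\big).$$
By (22), the last term is $O(s^{3\kappa'}e^{-\kappa's})=o(se^{-\kappa's})$. By (21), $Q_{\eta_s}(t(s))\to1$ as $s\to\infty$.

Choose $s>k$ with $|Q_{\eta_s}(t(s))-1|<1/k$ for both choices of $\chi$, and put $t_k=t(s)$. By avoiding countably many values of $s$, we may assume that no threshold $N(v)t_k$ is an atom of $\chi$ under $\sum_n\eta_s^{*n}$.

Now move the new atom to the invertible element $a(s)+E(-b)$. For large $b$, the strict inequalities persist by weak convergence. The map $\eta\mapsto T_\eta(t)$ is Lipschitz in total variation, uniformly in $t$. So the inequalities also persist if all later masses are chosen small enough.

**The limit.** The resulting measure $\eta$ has bounded support and satisfies $Q_\eta(t_k)\to1$. Let $a\ge0$ be the common diagonal entry of $A$. The block estimate (4) gives $k(s)=\mathbb Ea^s$. This function is convex, has limit at most $0.95$ at $0+$, and tends to infinity. So (H) holds for some $\kappa>0$.

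All eigenvalues are real, and the law of $\log a$ has a component uniform on $[0,1]$. Hence the critical factors are non-arithmetic. ∎
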